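\documentclass[a4paper,envcountsame]{llncs}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right)}

\title{Geometric Nontermination Arguments\\ from Successive Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Geometric Nontermination Arguments from Successive Differences}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Leike and Heizmann showed that a nonterminating deterministic linear loop
with $n$ variables has a geometric nontermination argument of size at most $n$,
provided that all eigenvalues of its update matrix are real and nonnegative.
We give a one-page proof of this theorem.
We apply the linear factors of a characteristic polynomial to an infinite
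execution, smallest root first, and read the argument off the resulting vectors.
The only tools are the Cayley--Hamilton theorem and an elementary lemma on the
signs of real sequences.
The proof determines all scalar parameters of the argument in advance,
and one additional averaging step removes the hypothesis on the eigenvalues.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

To certify that a program can run forever,
one needs a finite description of an infinite behavior.
For linear programs, Leike and Heizmann~\cite{LH} introduced such a description,
the \emph{geometric nontermination argument (GNTA)}.
It consists of a state, finitely many directions,
and the rates at which the program moves in these directions.
Their main result is a completeness theorem:
a deterministic linear loop with nonnegative real eigenvalues
has a GNTA whenever it has an infinite execution.

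Their proof splits off the subspaces on which an execution is bounded,
passes to Jordan normal form, changes basis twice more,
and handles the eigenvalue $1$ with nested ranking functions.
In this paper we replace all of this by one operation, applied repeatedly:
pass from a sequence $(\vec q_t)$ to the sequence
$(\vec q_{t+1} - \lambda \vec q_t)$.
If the eigenvalues $\lambda$ are taken in increasing order,
the operation eventually preserves the inequalities of the guard.

\begin{figure}[t]
\centering
\begin{minipage}{75mm}
\begin{verbatim}
while (a >= b && b >= 0 && c <= 2):
  a := 3*a;
  b := b + 1;
  c := c/2 + 1;
\end{verbatim}
\end{minipage}
\caption{A nonterminating loop with eigenvalues $3$, $1$, and $\frac12$.
It extends an example from~\cite{LH} by the variable \texttt{c}.}
\label{fig:example}
\end{figure}

The program in Fig.~\ref{fig:example} shows the three steps of the construction.
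It has the infinite execution
\[
\vec q_t = (3^t,\; t,\; 2 - 2^{1-t}).
\]
Each iteration increases \texttt{c}, which the guard bounds from above,
so the steps $\vec q_{t+1} - \vec q_t$ cannot serve as directions of a GNTA.
We therefore begin with the smallest eigenvalue and form
\[
(\vec q_{t+1} - \tfrac12 \vec q_t) \big/ (1 - \tfrac12)
= (5 \cdot 3^t,\; t+2,\; 2).
\]
This is another infinite execution. It starts in $\vec x = (5,2,2)$.

Next, we apply the operation with $\lambda = 1$
(for the constant part of the update), again with $\lambda = 1$,
and finally with $\lambda = 3$. This gives
\[
(10 \cdot 3^t,\; 1,\; 0), \qquad (20 \cdot 3^t,\; 0,\; 0), \qquad (0,\;0,\;0).
\]
The initial terms $\vec v_2 = (10,1,0)$ and $\vec v_1 = (20,0,0)$
are directions in which the guard is unbounded.

Last, we move to the state $\vec x + \vec v_1 + \vec v_2 = (35,3,2)$.
From there the program takes the step $(70,1,0) = 3\vec v_1 + \vec v_2$.
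This state and the directions $3\vec v_1$ and $\vec v_2$ form a GNTA.

After fixing notation (Sect.~\ref{sec:preliminaries})
and recalling GNTAs (Sect.~\ref{sec:gnta}),
we show that these steps always succeed (Sect.~\ref{ssec:nonnegative}).
That subsection contains the entire proof of the completeness theorem.
We then extend the theorem to negative and complex eigenvalues
(Sect.~\ref{ssec:arbitrary}), as Leike and Heizmann expected to be possible.


\section{Preliminaries}
\label{sec:preliminaries}

Bold letters stand for column vectors,
and inequalities between vectors hold entrywise.
The set $\N$ contains $0$.
A statement about $t \in \N$ holds \emph{eventually}
if it holds for all sufficiently large $t$.
Eigenvalues are counted with algebraic multiplicity.
The appendix collects the symbols.

\subsection{Linear Loop Programs}

\begin{definition}[Deterministic Linear Loop Program]
A \emph{deterministic linear loop program} $L$ with $n$ variables has the form
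\[
\texttt{while } (G\vec x \leq \vec g) \texttt{ do } \vec x := M\vec x + \vec m,
\]
where $\vec x$ ranges over $\R^n$, $M \in \R^{n \times n}$, $\vec m \in \R^n$,
and the \emph{guard} $G\vec x \leq \vec g$
is a finite system of real linear inequalities.
An \emph{infinite execution} of $L$ is a sequence $(\vec q_t)_{t \in \N}$ with
$G\vec q_t \leq \vec g$ and $\vec q_{t+1} = M\vec q_t + \vec m$ for all $t$.
If there is one, $L$ is \emph{nonterminating}.
\end{definition}

\subsection{Homogeneous Coordinates}

As usual, an extra coordinate makes the update linear. Put
\[
H := \begin{pmatrix} M & \vec m \\ 0 & 1 \end{pmatrix}
\qquad\text{and}\qquad
S := \begin{pmatrix} -G & \;\vec g \end{pmatrix}.
\]
Then $S\col{\vec x}{1} \geq \vec 0$ means $G\vec x \leq \vec g$,
and $S\col{\vec v}{0} \geq \vec 0$ means $G\vec v \leq \vec 0$.
So $L$ is nonterminating iff there is a $\vec z \in \R^{n+1}$ such that
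\begin{equation}\label{eq:orbit}
\text{$\vec z$ has last coordinate $1$}
\qquad\text{and}\qquad
S H^t \vec z \geq \vec 0 \text{ for all } t \in \N.
\end{equation}
The eigenvalues of $H$ are those of $M$ together with one additional $1$.


\section{Geometric Nontermination Arguments}
\label{sec:gnta}

The definition in~\cite[Sect.~3]{LH} allows a stem
and a nondeterministic loop body.
For a loop program its condition on the stem is vacuous,
and for a deterministic update the other conditions read as follows.

\begin{definition}[Geometric Nontermination Argument]\label{def:gnta}
A \emph{GNTA of size $k \geq 0$} for $L$ consists of vectors
$\vec x_1, \vec y_1, \ldots, \vec y_k \in \R^n$ and numbers
$\lambda_1, \ldots, \lambda_k$, $\mu_1, \ldots, \mu_{k-1}$ such that
\begin{description}
\item[(domain)] all $\lambda_i$ and $\mu_i$ are nonnegative;
\item[(point)] $G\vec x_1 \leq \vec g$ and
  $M\vec x_1 + \vec m = \vec x_1 + \sum_{i=1}^k \vec y_i$;
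\item[(ray)] $G\vec y_i \leq \vec 0$ and
  $M\vec y_i = \lambda_i \vec y_i + \mu_{i-1} \vec y_{i-1}$
  for $1 \leq i \leq k$,
\end{description}
where the term $\mu_0 \vec y_0$ is read as $\vec 0$.
\end{definition}

As in~\cite{LH}, the vectors $\vec y_i$ need not be independent or nonzero.
The next fact is from~\cite{LH} as well;
we use it only for Corollary~\ref{cor:linear}.

\begin{proposition}[Soundness]\label{prop:soundness}
If $L$ has a GNTA, then $L$ is nonterminating.
\end{proposition}
\begin{proof}
Every state $\vec x_1 + \sum_i \alpha_i \vec y_i$ with all $\alpha_i \geq 0$
satisfies the guard. Its successor
$\vec x_1 + \sum_i \vec y_i
+ \sum_i \alpha_i (\lambda_i \vec y_i + \mu_{i-1} \vec y_{i-1})$
is of the same form.
\qed
\end{proof}


\section{Completeness}
\label{sec:completeness}

\subsection{Nonnegative Eigenvalues}
\label{ssec:nonnegative}

We prove the theorem of Leike and Heizmann~\cite[Thm.~11]{LH},
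with an explicit value for the size.

\begin{theorem}[Completeness]\label{thm:completeness}
Let $L$ be a nonterminating deterministic linear loop program with $n$ variables,
and suppose that all eigenvalues of $M$ are real and nonnegative.
Then $L$ has a GNTA of size $k \leq n$,
where $k$ is the number of eigenvalues of $M$ in $[1,\infty)$.
\end{theorem}

The following lemma will be applied to each inequality of the guard.

\begin{lemma}[Eventual Signs]\label{lem:signs}
Let $\lambda_1 \geq \dots \geq \lambda_r \geq 0$,
and let $s_0, \ldots, s_r \colon \N \to \R$ satisfy $s_0 = 0$ and
\[
s_i(t+1) = \lambda_i s_i(t) + s_{i-1}(t)
\qquad\text{for } 1 \leq i \leq r \text{ and } t \in \N.
\]
If $s_r$ is nonnegative, then every $s_i$ is eventually nonnegative.
\end{lemma}
\begin{proof}
If $\lambda_r = 0$, then $s_{r-1}(t) = s_r(t+1) \geq 0$ for all $t$,
and we can drop $s_r$.
So we may assume that all $\lambda_i$ are positive,
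and also that some $s_j$ is not identically zero.
For the least such $j$ we have $s_j(t) = \gamma \lambda_j^t$ with $\gamma \neq 0$.

Put $u_i(t) := s_i(t) / (\gamma \lambda_i^t)$.
We show by induction on $i = j, \ldots, r$ that $u_i(t) \geq 1$ eventually.
For $i = j$ we have $u_j = 1$.
For $i > j$, the induction hypothesis and $\lambda_{i-1} \geq \lambda_i$
give, eventually,
\[
u_i(t+1) - u_i(t)
= \frac{1}{\lambda_i} \Big( \frac{\lambda_{i-1}}{\lambda_i} \Big)^{t} u_{i-1}(t)
\geq \frac{1}{\lambda_i},
\]
so $u_i(t) \to \infty$.
Hence $s_j, \ldots, s_r$ all eventually have the sign of $\gamma$.
Since $s_r$ is nonnegative, this sign is positive.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:completeness}]
Choose $\vec z$ as in \eqref{eq:orbit},
and let $\lambda_1 \geq \dots \geq \lambda_r \geq 0$
be the $r = n+1$ eigenvalues of $H$.
Thus $\lambda_{k+1} = 1$, and $\lambda_i < 1$ for $i > k+1$.
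By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:annihilate}
(H - \lambda_1 I) \cdots (H - \lambda_r I)\, \vec z = \vec 0.
\end{equation}

\paragraph{Part 1: taking differences.}
Define $\vec w_r := \vec z$ and $\vec w_{i-1} := (H - \lambda_i I) \vec w_i$
for $i = r, \ldots, 1$, so that $\vec w_0 = \vec 0$.
For each row $\sigma$ of $S$, the sequences $s_i(t) := \sigma H^t \vec w_i$
satisfy the hypotheses of Lemma~\ref{lem:signs}.
As there are finitely many rows, we can fix a $t$ with
$S H^t \vec w_i \geq \vec 0$ for all $i$.

The matrix $H$ preserves the last coordinate of a vector,
so the last coordinate of $H^t \vec w_i$ is $\prod_{j > i} (1 - \lambda_j)$.
This is a number $h > 0$ for $i = k+1$, and it is $0$ for $i \leq k$.
Hence we can write
\[
H^t \vec w_{k+1} = h \col{\vec x}{1}
\qquad\text{and}\qquad
H^t \vec w_i = h \col{\vec v_i}{0} \quad (0 \leq i \leq k).
\]
In these terms, $\vec w_0 = \vec 0$, the inequalities
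$S H^t \vec w_i \geq \vec 0$, and the equations
$H^{t+1} \vec w_i = \lambda_i H^t \vec w_i + H^t \vec w_{i-1}$
for $i \leq k+1$ become
\begin{equation}\label{eq:chain}
\begin{aligned}
G\vec x &\leq \vec g, \qquad &
M\vec x + \vec m &= \vec x + \vec v_k, &
&\vec v_0 = \vec 0, \\
G\vec v_i &\leq \vec 0, &
M\vec v_i &= \lambda_i \vec v_i + \vec v_{i-1} \qquad &
&(1 \leq i \leq k).
\end{aligned}
\end{equation}

\paragraph{Part 2: reading off the GNTA.}
Set
\[
\vec x_1 := \vec x + \sum_{i=1}^k \vec v_i, \qquad
\vec y_i := \lambda_i \vec v_i, \qquad
\mu_i := \lambda_{i+1} / \lambda_i.
\]
Since $\lambda_1, \ldots, \lambda_k \geq 1$, (domain) holds.
Multiplying the second line of \eqref{eq:chain} by $\lambda_i$ gives (ray).
Finally, \eqref{eq:chain} yields $G\vec x_1 \leq \vec g$ and
\[
M\vec x_1 + \vec m
= \vec x + \vec v_k + \sum_{i=1}^k (\lambda_i \vec v_i + \vec v_{i-1})
= \vec x_1 + \sum_{i=1}^k \vec y_i,
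\]
which is (point).
\qed
\end{proof}

\begin{example}[The Order of the Eigenvalues Matters]
For $s(t) = 3^t + 2^t$ we have $s(t+1) - 2s(t) = 3^t$,
whereas $s(t+1) - 3s(t) = -2^t$.
Removing the larger eigenvalue first can thus destroy nonnegativity.
\end{example}

\subsection{Arbitrary Eigenvalues}
\label{ssec:arbitrary}

The hypothesis on the eigenvalues served only to obtain \eqref{eq:annihilate}.
We can obtain that equation for any matrix by averaging states of the execution.

\begin{theorem}[Completeness for All Update Matrices]\label{thm:general}
Every nonterminating deterministic linear loop program with $n$ variables
has a GNTA of size $k \leq n$,
where $k$ is the number of real eigenvalues of $M$ in $[1,\infty)$.
\end{theorem}

The weights of the average come from a classical fact that goes back to
Poincar\'e~\cite{Poincare}; see also~\cite{MS}.

\begin{lemma}[Nonnegative Multiples]\label{lem:multiples}
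A real polynomial without roots in $[0,\infty)$ divides a polynomial $f$
with nonnegative coefficients and $f(1) = 1$.
\end{lemma}
\begin{proof}
Each complex root $\zeta$ is nonzero
and has argument $\pm\theta$ with $0 < \theta \leq \pi$.
The least integer $\ell \geq 1$ with $\ell\theta \geq \pi/2$
satisfies $\ell\theta \leq \pi$, so $\operatorname{Re}(\zeta^\ell) \leq 0$.
Therefore
\[
X^{2\ell} - 2 \operatorname{Re}(\zeta^\ell) X^\ell + |\zeta|^{2\ell}
\]
has nonnegative coefficients, and it vanishes at $\zeta$.
Multiply these polynomials over all roots, with multiplicity,
and divide the product by its value at $1$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
Let $\lambda_1 \geq \dots \geq \lambda_r$
be the nonnegative real eigenvalues of $H$.
Again $\lambda_{k+1} = 1$, and $\lambda_i < 1$ for $i > k+1$.
The characteristic polynomial of $H$ is
$(X - \lambda_1) \cdots (X - \lambda_r)\, p(X)$,
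where $p$ has no root in $[0,\infty)$.
Let $f$ be the multiple of $p$ given by Lemma~\ref{lem:multiples}.

If $\vec z'$ satisfies \eqref{eq:orbit}, then so does every $H^j \vec z'$,
and hence so does their convex combination $\vec z := f(H) \vec z'$.
Since $p$ divides $f$, the Cayley--Hamilton theorem shows that
$\vec z$ satisfies \eqref{eq:annihilate} too.
Parts~1 and~2 of the preceding proof now apply without change.
\qed
\end{proof}

The scalars of the GNTA we constructed depend on $M$ alone,
so the remaining constraints are linear.

\begin{corollary}[Linear Constraints]\label{cor:linear}
Let $\lambda_1 \geq \dots \geq \lambda_k$
be the real eigenvalues of $M$ in $[1,\infty)$.
Then $L$ is nonterminating iff the linear system \eqref{eq:chain}
in the unknowns $\vec x, \vec v_0, \ldots, \vec v_k$ has a solution.
\end{corollary}
\begin{proof}
If $L$ is nonterminating, the proof of Theorem~\ref{thm:general}
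produces a solution.
Conversely, Part~2 turns any solution into a GNTA,
and Proposition~\ref{prop:soundness} applies.
\qed
\end{proof}


\section{Related Work}
\label{sec:related-work}

The closest work is that of Leike and Heizmann~\cite{LH},
to whom GNTAs and Theorem~\ref{thm:completeness} are due.
They too order the eigenvalues by size and aim for a bidiagonal form of the update.
They reach it by modifying a Jordan basis until it lies in the cone
$\{\vec y \mid G\vec y \leq \vec 0\}$.
Our vectors come from the execution itself and need not form a basis,
which is why repeated eigenvalues, multiple Jordan blocks,
and bounded components need no separate treatment.
The survey of Ben-Amram et al.~\cite[Sect.~6.3]{BGOW}
relates GNTAs to polyhedral recurrent sets,
the view taken in our proof of Proposition~\ref{prop:soundness}.

A second body of work decides termination.
For deterministic loops over the reals this was done by
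Tiwari~\cite{Tiwari} and Braverman~\cite{Braverman},
whose procedures already rest on the special role of positive eigenvalues.
Recently, Karimov, Ouaknine, and Worrell~\cite{KOW} settled the nondeterministic case.
They show that a nonterminating loop has an exponential-polynomial execution
whose bases are real and at least $1$,
and a recurrent translated cone with at most $n$ generators.
So it is already known that the other eigenvalues can be dispensed with.
Their results cover far more programs than ours,
and their proof is correspondingly heavier:
it is an induction over quotient loops that uses Farkas's lemma
and Kakutani's fixed-point theorem.
Their cone theorem, as stated, does not prescribe the bidiagonal form in (ray).
Further results on certificates and complexity appear in~\cite{Arith,ZZG}.

The ingredients of our proof also have precedents.
The vectors $\vec w_i$ arise from the partial products in
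Putzer's method~\cite{Putzer} for solving linear systems without Jordan form.
Chains of iterated differences,
corresponding to the case where all $\lambda_i$ equal $1$,
occur in the work of Ben-Amram, Dom\'enech, and Genaim~\cite{BDG}
and in the test for polynomial executions in~\cite[Sect.~4.1]{KOW}.
Dividing by $\lambda_i^t$ in Lemma~\ref{lem:signs}
is the discrete form of an integrating factor,
and passing a sign along a chain is the mechanism behind
nested ranking functions~\cite{LH15}.
We have compared our proof only with parts of the
preprints~\cite{Arith,KOW,ZZG}.
They may contain related arguments, in particular~\cite[Sect.~9]{KOW}
on multiplier lists, and we claim no priority for the use of ordered differences
or for Theorem~\ref{thm:general}.
Our contribution is the short, direct derivation
of the GNTA in Sect.~\ref{ssec:nonnegative}.


\section{Conclusion}
\label{sec:conclusion}

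A GNTA can be read off any infinite execution of a deterministic linear loop
with nonnegative eigenvalues by taking differences in increasing order
of the eigenvalues.
The eigenvalues below $1$ produce a state,
the remaining ones produce the directions,
and a single lemma on real sequences shows that both respect the guard.
With an average of states taken beforehand,
the same proof covers every update matrix.

The construction may change the initial state,
and this cannot be avoided.
If the loop \texttt{while (a >= 0) do a := a/2}
is preceded by the stem \texttt{a := 1}, it runs forever,
but a GNTA starting in that state would need nonnegative directions
with sum $-\frac12$.
Completeness is therefore a property of loops, and it fails for lassos.


\appendix

\section{List of Notation}

\begin{tabular}{l@{\qquad}l}
$n$ & number of program variables \\
$G, \vec g$ & the guard $G\vec x \leq \vec g$ \\
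$M, \vec m$ & the update $\vec x := M\vec x + \vec m$ \\
$H, S$ & update and guard in homogeneous coordinates \\
$\lambda_1, \ldots, \lambda_r$
  & nonnegative real eigenvalues of $H$, largest first \\
$k$ & number of eigenvalues of $M$ in $[1,\infty)$; size of the GNTA \\
$\vec z$ & start of an infinite execution, in homogeneous coordinates \\
$\vec w_i$ & successive differences of $\vec z$ \\
$\vec x, \vec v_i$ & state and directions solving \eqref{eq:chain} \\
$\vec x_1, \vec y_i, \mu_i$ & components of the GNTA
\end{tabular}

\end{document}
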